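\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Two-sided zero products and weak amenability]
{Two-sided zero products and weak amenability: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Banach algebra $A$ is called two-sided zero product determined if the
only continuous bilinear functionals on $A$ that vanish at all pairs with
$ab=ba=0$ are the functionals $\tau_1(ab)+\tau_2(ba)$, where
$\tau_1,\tau_2\in A^*$. Alaminos, Bre\v sar, Extremera and Villena showed
that this holds when $A$ is weakly amenable, has property $\mathbb{B}$,
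and has a bounded approximate identity. We give a short, self-contained
proof, based on the inner derivation implemented by the bilinear
functional itself. The method also shows that a one-sided bounded
approximate identity is enough, and that none is needed to conclude that
$A$ is zero Lie product determined.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $A$ is a complex Banach algebra, $A^*$ is its dual, and a
\emph{form} on $A$ is a continuous bilinear functional on $A\times A$.
Consider a form $\varphi$ such that
\begin{equation}\label{Z}
a,b\in A, \ ab=ba=0 \ \Longrightarrow \ \varphi(a,b)=0.
\end{equation}
The evident examples are given by
\begin{equation}\label{T}
\varphi(a,b)=\tau_1(ab)+\tau_2(ba) \quad (a,b\in A)
\end{equation}
with $\tau_1,\tau_2\in A^*$. When there are no others, $A$ is called
\emph{two-sided zero product determined}. Similarly, $A$ is \emph{zero Lie
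product determined} when each form that vanishes at all commuting pairs
can be written as $\omega(ab-ba)$ with $\omega\in A^*$.

The main theorem of Alaminos, Bre\v sar, Extremera and Villena
in~\cite{II} (Theorem~2.7 there; see also~\cite[Theorem~6.6]{book})
asserts that weak amenability, property $\mathbb{B}$ and a bounded
approximate identity together make $A$ two-sided zero product determined.
Its proof starts from the identity
\begin{equation}\label{four}
\varphi(ab,cd)+\varphi(da,bc)=\varphi(a,bcd)+\varphi(dab,c),
\end{equation}
which is extracted from an identity in six variables
in~\cite[Lemma~4.1]{I}, following~\cite{Jordan}. Cohen's factorization
theorem turns~\eqref{four} into an identity in three variables with an
auxiliary functional. The symmetric and skew-symmetric parts of $\varphi$
are then treated separately. The second is corrected to a map from $A$ into
$A^*$, the Leibniz rule is checked for this map, and the correction is
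finally shown to vanish. The quantitative version
in~\cite[Theorem~2.1]{BGV} follows the same steps. The shortest argument we
know of is that of Bajuk and Bre\v sar~\cite[Theorem~3.1]{BB}, for the
analogous statement about unital algebras without topology. It does not
split $\varphi$, but it quotes~\eqref{four} and uses it to check the
Leibniz rule for the map defined by $\varphi(a,b)-\varphi(ab,1)$.

In Section~\ref{s2} we prove the theorem without~\eqref{four}. We regard
$\varphi$ as an element of the bimodule of all forms, which contains a copy
of $A^*$. Property $\mathbb{B}$ shows that the inner derivation
$x\mapsto x\cdot\varphi-\varphi\cdot x$ takes its values in that copy. Weak
amenability then supplies the first term of~\eqref{T}, and the remainder is
the second term. There is no Leibniz rule to check, no correction term, no
splitting of $\varphi$, and no factorization theorem. The only result taken
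from elsewhere is the Banach--Alaoglu theorem. Section~\ref{s3}, which is
not needed for this proof, uses the same derivation to weaken the
hypotheses.

Several ingredients are known. Applying property $\mathbb{B}$ twice,
first to the form $(s,t)\mapsto\varphi(ta,bs)$, is the device by
which~\eqref{four} is reached in~\cite{Jordan,I}. Lemma~\ref{bal} is
standard (compare~\cite[Lemma~2.3]{zero}). Making an element of a bimodule
commute with $A$, by using that its inner derivation is already inner in a
submodule, is how Johnson constructs virtual diagonals~\cite{J}, and the
study of weak amenability through the multiplication map goes back to
Gr\o nb\ae k~\cite{Gr89}. What we add is the observation that Johnson's
argument can be applied to $\varphi$ itself.

\section{Weak amenability and balanced forms}\label{s2}

The space $A^*$ and the space $\mathcal{F}$ of all forms on $A$ are Banach
$A$-bimodules under the operations
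\begin{align*}
(x\cdot\tau)(a)&=\tau(ax), & (\tau\cdot x)(a)&=\tau(xa),\\
(x\cdot\psi)(a,b)&=\psi(a,bx), & (\psi\cdot x)(a,b)&=\psi(xa,b),
\end{align*}
where $a,b,x\in A$, $\tau\in A^*$ and $\psi\in\mathcal{F}$. A
\emph{derivation} from $A$ into a bimodule is a linear map $D$ with
$D(xy)=D(x)\cdot y+x\cdot D(y)$. Each element $m$ of the bimodule
implements the \emph{inner} derivation $x\mapsto x\cdot m-m\cdot x$.
\emph{Weak amenability} of $A$ means that all continuous derivations from
$A$ into $A^*$ are inner.

A form $\psi$ is \emph{balanced} if
\[
\psi(ax,b)=\psi(a,xb) \quad (a,b,x\in A).
\]
\emph{Property $\mathbb{B}$}, introduced in~\cite{zero}, is the requirement
that each form which vanishes at all pairs $(a,b)$ with $ab=0$ be balanced.
For $\tau\in A^*$ we write $\widehat{\tau}(a,b)=\tau(ab)$. It is immediate
from the definitions that $\widehat{\tau}$ is balanced and that
$\tau\mapsto\widehat{\tau}$ is a contractive bimodule homomorphism from
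$A^*$ into $\mathcal{F}$.

\begin{lemma}\label{bal}
If $A$ has a bounded approximate identity, then $\tau\mapsto\widehat{\tau}$
is an isomorphism of Banach $A$-bimodules from $A^*$ onto the space of
balanced forms.
\end{lemma}

\begin{proof}
Let $(e_\lambda)$ be an approximate identity bounded by $M$. Since
$\tau(a)=\lim_\lambda\widehat{\tau}(a,e_\lambda)$, we have
$\Vert\tau\Vert\le M\Vert\widehat{\tau}\Vert$. Given a balanced form
$\psi$, let $\tau$ be a weak$^*$ cluster point of the bounded net
$(\psi(\,\cdot\,,e_\lambda))$ in $A^*$. From
$\psi(ab,e_\lambda)=\psi(a,be_\lambda)\to\psi(a,b)$ we get
$\widehat{\tau}=\psi$.
\end{proof}

\begin{theorem}[{\cite[Theorem~2.7]{II}}]\label{main}
Suppose that $A$ is weakly amenable, has property $\mathbb{B}$, and has a
bounded approximate identity. Then each form $\varphi$ that
satisfies~\eqref{Z} is given by~\eqref{T} for some $\tau_1,\tau_2\in A^*$.
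\end{theorem}

\begin{proof}
Let $\delta\colon A\to\mathcal{F}$ be the inner derivation implemented by
$\varphi$, so that
\begin{equation}\label{delta}
\delta(x)(a,b)=\varphi(a,bx)-\varphi(xa,b) \quad (a,b,x\in A).
\end{equation}
Fix $a,b\in A$ with $ab=0$. If $st=0$, then $(ta)(bs)=(bs)(ta)=0$, and so
$\varphi(ta,bs)=0$. By property $\mathbb{B}$, the form
$(s,t)\mapsto\varphi(ta,bs)$ is balanced, that is,
$\varphi(ta,bsx)=\varphi(xta,bs)$. Thus
\begin{equation}\label{key}
ab=0 \ \Longrightarrow \ \delta(x)(ta,bs)=0 \quad (s,t,x\in A).
\end{equation}
Letting $s=t$ run through the approximate identity, we find that
$\delta(x)(a,b)=0$ whenever $ab=0$. By property $\mathbb{B}$ again, each
$\delta(x)$ is balanced.

So $\delta$ is a continuous derivation into the bimodule of balanced forms,
which is isomorphic to $A^*$ by Lemma~\ref{bal}. Weak amenability gives
$\tau_1\in A^*$ with
\[
x\cdot\varphi-\varphi\cdot x=x\cdot\widehat{\tau}_1-\widehat{\tau}_1\cdot x
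\quad (x\in A).
\]
Hence $\psi=\varphi-\widehat{\tau}_1$ satisfies $\psi(a,bx)=\psi(xa,b)$,
which says that the form $(b,a)\mapsto\psi(a,b)$ is balanced. By
Lemma~\ref{bal}, $\psi(a,b)=\tau_2(ba)$ for some $\tau_2\in A^*$, and this
is~\eqref{T}.
\end{proof}

\begin{corollary}[{\cite[Corollary~2.8]{II}}]\label{lie}
Under the hypotheses of Theorem~\ref{main}, $A$ is zero Lie product
determined.
\end{corollary}

\begin{proof}
A form $\varphi$ that vanishes at commuting pairs satisfies~\eqref{Z}, and
it is skew-symmetric because $\varphi(a,a)=0$. By~\eqref{T},
\[
2\varphi(a,b)=\varphi(a,b)-\varphi(b,a)=(\tau_1-\tau_2)(ab-ba). \qedhere
\]
\end{proof}

As noted in~\cite{II}, the hypotheses hold for all $C^*$-algebras and for
the group algebras of all locally compact groups. See~\cite{zero} for
property $\mathbb{B}$ and~\cite[Theorems~5.6.48 and~5.6.77]{D} for weak
amenability.

\begin{remark}
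The proof also gives the uniform bounds whose existence is established
in~\cite[Theorem~2.1]{BGV}. By the open mapping theorem there is a constant
$N$ such that each continuous derivation $D\colon A\to A^*$ is implemented
by a functional of norm at most $N\Vert D\Vert$. Since
$\Vert\delta\Vert\le2\Vert\varphi\Vert$, the estimate in the proof of
Lemma~\ref{bal} lets us take $\Vert\tau_1\Vert\le2MN\Vert\varphi\Vert$ and
$\Vert\tau_2\Vert\le M(1+2MN)\Vert\varphi\Vert$.
\end{remark}

\section{Essential algebras and cyclic amenability}\label{s3}

The algebra $A$ is \emph{essential} if the products $ab$ span a dense
subspace of $A$. It is well known that weak amenability implies this.
Indeed, if $f\in A^*$ annihilates all products, then $D(a)=f(a)f$ defines a
continuous derivation, and if $D$ is inner, then $f(a)^2=D(a)(a)=0$ for all
$a\in A$. In the first half of the proof of Theorem~\ref{main}, being
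essential can replace the approximate identity.

\begin{lemma}\label{ess}
Suppose that $A$ is essential and has property $\mathbb{B}$. If a form
$\varphi$ satisfies~\eqref{Z} and $\delta$ is given by~\eqref{delta}, then
$\delta(x)$ is balanced for each $x\in A$.
\end{lemma}

\begin{proof}
Only~\eqref{Z} and property $\mathbb{B}$ were used to obtain~\eqref{key}.
We may therefore apply property $\mathbb{B}$ to the form
$(a,b)\mapsto\delta(x)(ta,bs)$, which gives
\[
\delta(x)\bigl((ta)c,bs\bigr)=\delta(x)\bigl(ta,c(bs)\bigr)
\quad (a,b,c,s,t\in A).
\]
The products $ta$ span a dense subspace, as do the products $bs$. The claim
follows by bilinearity and continuity.
\end{proof}

The second half of that proof needs only the conclusion of Lemma~\ref{bal},
which in Gr\o nb\ae k's terminology~\cite{Gr96} says that $A$ is
self-induced.

\begin{theorem}\label{self}
Suppose that $A$ is weakly amenable and has property $\mathbb{B}$, and that
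each balanced form equals $\widehat{\tau}$ for some $\tau\in A^*$. Then $A$
is two-sided zero product determined. The last hypothesis holds if $A$ has
a bounded left or a bounded right approximate identity.
\end{theorem}

\begin{proof}
As $A$ is essential, $\tau\mapsto\widehat{\tau}$ is injective. Its range is
the closed subspace of balanced forms, so the open mapping theorem yields
the conclusion of Lemma~\ref{bal}. In view of Lemma~\ref{ess}, the second
paragraph of the proof of Theorem~\ref{main} applies unchanged. For the
last assertion, the proof of Lemma~\ref{bal} uses only a bounded right
approximate identity. For a left one, take a cluster point of
$(\psi(e_\lambda,\,\cdot\,))$ instead.
\end{proof}

\begin{example}
The hypothesis on balanced forms cannot be omitted. Let $A=\ell^2$ with the
pointwise product, and let $p_n$ be the unit vectors. These are idempotents
with dense linear span. A derivation into the commutative bimodule $A^*$
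vanishes at idempotents, so $A$ is weakly amenable. A form that vanishes at
$(p_m,p_n)$ whenever $m\ne n$ is balanced, so $A$ has property
$\mathbb{B}$. The form $\varphi(a,b)=\sum_na_nb_n$ satisfies~\eqref{Z}.
However, \eqref{T} would give $(\tau_1+\tau_2)(p_n)=1$ for all $n$, which
is impossible for a continuous functional on $\ell^2$.
\end{example}

For Corollary~\ref{lie}, by contrast, the approximate identity needs no
substitute. Following~\cite{Gr92}, we call $A$ \emph{cyclically amenable}
if each continuous derivation $D\colon A\to A^*$ with $D(a)(b)=-D(b)(a)$
for all $a,b\in A$ is inner.

\begin{theorem}\label{cyc}
If $A$ is essential, cyclically amenable, and has property $\mathbb{B}$,
then $A$ is zero Lie product determined. In particular, this conclusion
holds for all weakly amenable Banach algebras with property $\mathbb{B}$.
\end{theorem}

\begin{proof}
Let $\varphi$ be a form that vanishes at commuting pairs. It is
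skew-symmetric and satisfies~\eqref{Z}. With $\delta$ as in~\eqref{delta},
put
\[
\theta(a,b,c)=\varphi(ab,c)+\varphi(bc,a)+\varphi(ca,b)
=\varphi(ab,c)-\delta(c)(a,b).
\]
Then $\theta$ is invariant under cyclic permutations and, by
Lemma~\ref{ess}, balanced in its first two variables. Polarizing
$\theta(a,a,a)=3\varphi(a^2,a)=0$ gives $\theta(a,b,c)=-\theta(a,c,b)$.
Hence $F(a,b,c,d)=\theta(ab,c,d)$ changes sign when its last two variables
are interchanged, and
\[
F(a,b,c,d)=\theta(a,bc,d)=\theta(bc,d,a)=F(b,c,d,a).
\]
It follows that $F$ changes sign when any two adjacent variables are
interchanged. The cyclic shift is a product of three such interchanges, so
$F=-F$. Thus $F=0$, and $\theta=0$ because $A$ is essential.

The identity $\theta=0$ reads $\varphi(ab,c)=\varphi(a,bc)+\varphi(b,ca)$,
so $D(a)=\varphi(a,\,\cdot\,)$ defines a continuous derivation from $A$
into $A^*$. Since $\varphi$ is skew-symmetric, cyclic amenability gives
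$\omega\in A^*$ with $D(a)=\omega\cdot a-a\cdot\omega$, that is,
$\varphi(a,b)=\omega(ab-ba)$.
\end{proof}

\end{document}
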